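# Principal ideals in tropical scheme theory: one equation suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tropical ideal is *tropically principal* if it is minimal among the tropical ideals containing some one polynomial. Fink, Giansiracusa and Giansiracusa conjectured that such an ideal has the Hilbert function of a hypersurface. We show that these ideals are instead universal. Every nonzero homogeneous tropical ideal agrees on the torus with a tropically principal one. If it avoids the coordinate points, then it agrees with one in all large degrees. Working in the Laurent semiring does not rescue the conjecture: every nonempty variety of a nonzero tropical ideal is still cut out by one polynomial. The conjecture also fails for $x_0+x_1+x_2$, and for generic polynomials with any non-collinear support.

## 1. Introduction

### 1.1. Background and motivation

Which schemes can be cut out by a single equation? Over a field they are the hypersurfaces, and Krull's principal ideal theorem makes this the basis of dimension theory. In tropical scheme theory [GG16, MR18] the question needs an interpretation. Closed subschemes are given by *tropical ideals*, that is, ideals of tropical polynomials which are also tropical linear spaces, and the multiples of one polynomial rarely form such an ideal. Two substitutes have been proposed.

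**Definition 1.1.1** ([FGG25, Sil22]). A homogeneous tropical ideal is *tropically principal over $f$* if it contains $f$ and no smaller tropical ideal does. It is *tropically principal* if this holds for some $f$. It is *numerically principal* if its Hilbert function is that of a hypersurface.

Fink, Giansiracusa and Giansiracusa [FGG25] constructed a numerically principal ideal over every $f$, the Macaulay tropical ideal. They proved that numerically principal ideals are tropically principal. They conjectured the converse [FGG25, §3.1 and Question 3.1.4], and proved it for monomials and binomials. The converse would be a tropical form of Krull's theorem: any tropical scheme on which $f$ vanishes would lie in a hypersurface scheme of $f$.

In this paper we show that the opposite is true. Being tropically principal places no restriction at all on a proper closed subscheme of the torus.

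### 1.2. Results

Let $\mathbb S$ be a totally ordered idempotent semifield and let $n\ge1$. For a homogeneous tropical ideal $J\subset\mathbb S[x_0,\dots,x_n]$, write $J^\circ$ for its restriction to the torus, a tropical ideal of Laurent polynomials in $n$ variables. We say that $J$ *avoids the coordinate points* if, for each $i$, a power of $x_i$ is a term of some element of $J$.

**Theorem A.** *Let $J\subset\mathbb S[x_0,\dots,x_n]$ be a nonzero homogeneous tropical ideal.*

1. *There is a tropically principal ideal $I\subset J$ with $I^\circ=J^\circ$.*
2. *If $J$ avoids the coordinate points, then $I$ can be chosen so that $I_d=J_d$ for all large $d$.*

The ideal $J$ need not be realizable. Any proper closed subscheme of $\mathbb P^n_{\mathbb C}$ avoids the coordinate points after a linear change of coordinates. So its Hilbert polynomial is the Hilbert polynomial of a tropically principal ideal. This includes the empty scheme.

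The ideals that we construct for Theorem A need not be saturated, and one might hope to repair the conjecture by working only with Laurent ideals. The next theorem rules this out. Here $\mathbb T$ is the tropical semifield, and $V(J)$ is the variety of $J$ in the torus.

**Theorem B.** *Let $J\subset\mathbb T[x_1^{\pm1},\dots,x_n^{\pm1}]$ be a nonzero tropical ideal with $V(J)\neq\emptyset$. There are a Laurent polynomial $f$ and a tropical ideal $I$, minimal among the Laurent tropical ideals containing $f$, such that $V(I)=V(J)$.*

In these two theorems the polynomial is built for the purpose. The conjecture also fails for the polynomials that one meets most often. Call $f$ *generic* if the exponents of each of its initial forms are affinely independent. Linear forms are generic, and so are almost all polynomials with a given support.

**Theorem C.** *Let $f\in\mathbb T[x_0,\dots,x_n]$ be homogeneous, and suppose that some initial form of $f$ consists of three non-collinear monomials. Then some tropically principal ideal $I$ over $f$ is not numerically principal. If $f$ is generic, then $I$ can be chosen so that $V(I)$ has codimension at least two.*

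This applies to every generic $f$ whose Newton polytope has dimension at least two. Together with [FGG25, Theorem B], it shows that the conjecture holds for a linear form exactly when the form has at most two terms.

The source of these phenomena is the Vámos matroid. It fails the Levi intersection property, so its tropical linear space has three points that lie on no tropical subspace of codimension one; see Wang [Wan24, Example 6.5]. We build translation-invariant matroids in which the translates of one circuit play the role of these points. Translation-invariant paving matroids were introduced into the subject by Anderson and Rincón [AR22]. Our matroids belong to the larger class of elementary split matroids [JS17, BKS+23]. The other ingredient of Theorem A is that tropical ideals are determined by a bounded number of arbitrarily sparse elements, which we deduce from a tropical Artin–Rees lemma.

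### 1.3. Outline of the paper

Section 2 fixes conventions. Section 3 constructs the rigid matroids and is purely combinatorial. Theorems A, B and C are proved in Sections 4, 5 and 6.

## 2. Preliminaries and notation

### 2.1. Tropical linear spaces and matroids

We write $\mathbb S$ multiplicatively, with addition given by maximum. Thus $\mathbb T=(\mathbb R_{\ge0},\max,\times)$. A sum *tropically vanishes* if it is zero or its maximum is attained twice.

For any set $E$, let $\mathbb S^E$ be the module of finitely supported vectors. A *tropical linear space* is a submodule $L\subset\mathbb S^E$ satisfying the elimination axiom: if $v,v'\in L$ and $v_e=v'_e\neq0$, then some $u\in L$ has $u_e=0$ and $u\le v+v'$, with equality in every coordinate where $v$ and $v'$ differ. The axiom passes to coordinate projections. It also passes to the submodule $L|X$ of vectors supported on a subset $X$.

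The supports of the elements of $L$ are the *cycles* (finite unions of circuits) of a finitary matroid $M(L)$. This is the convention of [MR18], and it is dual to that of [FGG25]. A matroid $K$ is the matroid of the space $\operatorname{Vec}(K)$ spanned by the indicator vectors of its circuits.

A nonzero element of $L$ of minimal support is also called a *circuit*. Circuits span $L$, and each is determined up to a scalar by its support [MT01]. If $E$ is finite and $M(L)$ has rank $r$, then $L$ is the set of vectors of a valuated matroid $p$ of rank $r$. This means that $v\in L$ exactly when
$$\sum_{e\notin S}v_e\,p_{S\cup e}\quad\text{tropically vanishes for every $(r-1)$-set }S.\tag{2.1.1}$$
Restriction and projection of $L$ correspond to deletion and contraction of $p$.

A matroid $N$ is a *lift* of a matroid $K$ on the same set if every cycle of $N$ is a cycle of $K$. In that case $r_N-r_K$ is nonnegative and increasing [Oxl11, §7.3]. We call a finite set $X$ *tight* if $r_N(X)=r_K(X)$. Subsets of tight sets are tight, so $N$ and $K$ agree on every tight set. It follows that nested tropical linear spaces on a finite set are equal if their matroids have the same rank.

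### 2.2. Tropical ideals

A *tropical ideal*, in a polynomial semiring in which some variables may be inverted, is an ideal that is a tropical linear space. A descending chain of tropical ideals stabilizes on each finite set of monomials, so its intersection is a tropical ideal. By Zorn's lemma, **every tropical ideal containing $f$ contains a minimal one containing $f$**. This holds in both the homogeneous and the Laurent settings.

Let $J\subset\mathbb S[x_0,\dots,x_n]$ be homogeneous and let $\emptyset\ne\sigma\subset\{0,\dots,n\}$. Write $J_\sigma$ for the degree zero part of the ideal obtained by inverting the $x_i$ with $i\in\sigma$. For any $i\in\sigma$, it is a tropical ideal in the variables $x_l/x_i$, some of which are inverted; compare [MR22, Lemma 2.1]. We put $J^\circ=J_{\{0,\dots,n\}}$. Every Laurent tropical ideal has the form $J^\circ$, where $J$ consists, in each degree, of all forms that dehomogenize into it.

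Over $\mathbb T$, the *initial form* $\operatorname{in}_w(g)$ at a point $w$ of the torus $\mathbb R_{>0}^n$ is the sum of the monomials whose terms in $g$ are largest at $w$. The variety $V(J)$ consists of the points of the torus at which no initial form of an element of $J$ is a monomial. We use three results of Maclagan and Rincón.

- The initial forms at $w$ of the elements of a homogeneous tropical ideal form a Boolean tropical ideal with the same Hilbert function [MR18, Corollary 3.6].
- The variety $V(J)$ is cut out by finitely many elements of $J$ [MR18, §5]. These may be taken to be circuits.
- In logarithmic coordinates $V(J)$ is a polyhedral complex, and its top-dimensional cells are balanced with positive weights [MR22, Theorem 1.2].

### 2.3. Monomials

Let $\Delta_d$ be the set of monomials of degree $d$ in $x_0,\dots,x_n$. By forgetting the exponent of $x_0$, we identify it with $\{u\in\mathbb N^n:|u|\le d\}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$ and put $e_0=0$. Multiplication by $x_i$ is then translation by $e_i$. A *root* is a vector $e_i-e_j$ with $0\le i,j\le n$ and $i\ne j$.

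## 3. Rigid matroids

### 3.1. Lifts of split matroids

Call a family $\mathcal S$ of nonempty sets *$R$-separated* if each member has at most $R$ elements and the union of any two distinct members has at least $R+2$. The following is a special case of the construction in [BKS+23].

**Lemma 3.1.1.** *Let $\mathcal S$ be an $R$-separated family of subsets of $E$. The members of $\mathcal S$, together with the $(R+1)$-sets containing no member, are the circuits of a matroid $K(\mathcal S)$. Every set with more than $R$ elements has rank $R$.*

*Proof.* The union of two distinct proposed circuits has at least $R+2$ elements, and every $(R+1)$-set contains exactly one proposed circuit. Both assertions follow. ∎

Let $N$ be a lift of $K=K(\mathcal S)$, or of a restriction of $K$. Two rules produce tight sets.

- **(T1)** If $C,C'\in\mathcal S$ are tight and $|C\cup C'|=R+2$, then $C\cup C'$ is tight. Indeed, it contains two circuits of $N$, so its rank in $N$ is at most $R$.
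- **(T2)** If $X,X'$ are tight and $r_K(X\cap X')=R$, then $X\cup X'$ is tight. Indeed, $X\cap X'$ spans both sets in $N$.

**Example 3.1.2.** Take $R=4$ and $E=\mathbb Z^2$, and put $P_i=\{i\}\times\{0,1\}$. Let $\mathcal S$ consist of the translates of $P_0\cup P_1$ and of $P_0\cup P_2$. The restriction of $K=K(\mathcal S)$ to $X=P_0\cup\dots\cup P_3$ is the Vámos matroid.

Let $N$ be a lift of $K$ in which every unit square is a cycle. By (T1), the sets $P_0\cup P_1\cup P_2$ and $P_1\cup P_2\cup P_3$ are tight, and so $P_0\cup P_2$ and $P_1\cup P_3$ are tight. By (T1) again, $P_0\cup P_2\cup P_3$ and $P_0\cup P_1\cup P_3$ are tight. They share the basis $P_0\cup P_3$, so $X$ is tight. The same holds for all translates of $X$. Adjacent translates share a basis, so $N=K$.

Thus $\operatorname{Vec}(K)$ is minimal among the Laurent tropical ideals containing $1+x+y+xy$. It contains $1+x+\dots+x^4$ and $1+y+\dots+y^4$, so its variety is a single point.

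### 3.2. A rigid matroid on a stack of lattices

Fix $n\ge1$ and $m\ge2$. Let $\Omega=\mathbb Z^n\times[m]$, with $\mathbb Z^n$ acting by translation, and call the sets $\mathbb Z^n\times\{j\}$ its *layers*. Put $\Omega_d=\Delta_d\times[m]$. For an integer $k$, set
$$F=\Omega_k,\qquad \mu=m\binom{k+n-1}{n-1},\qquad R=|F|+\mu-2.$$
Then $|F\cup(F+\rho)|=R+2$ for every root $\rho$. As $k$ grows, $|F|$ has order $k^n$ and $\mu$ has order $k^{n-1}$.

**Proposition 3.2.1.** *For all large $k$ there is a finite family $\mathcal S_0$ of subsets of $\Omega$, containing $F$, with the following properties.*

1. *Each $C\in\mathcal S_0$ lies in $F\cup\bigcup_\rho(F+\rho)$ and satisfies $|F\setminus C|\le2\mu$. In particular, $C$ has at least two points in every layer.*
2. *The family $\mathcal S$ of all translates of members of $\mathcal S_0$ is $R$-separated.*
3. *Let $K=K(\mathcal S)$ and $d\ge k$. If $N$ is a lift of $K|\Omega_d$ in which $F+u$ is a cycle for every $u\in\Delta_{d-k}$, then $N=K|\Omega_d$.*

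*Proof.* For each pair of distinct roots $\rho,\rho'$, choose a sequence of $(R+2)$-sets
$$F\cup(F+\rho)=T_0,\ T_1,\ \dots,\ T_s=F\cup(F+\rho'),$$
each obtained from the previous one by exchanging an element of $T_0\setminus T_s$ for an element of $T_s\setminus T_0$. Then $s\le\mu$, every $T_i$ contains $F$, and $|T_a\setminus T_b|=|a-b|$.

Bisect the interval $[0,s]$ repeatedly, until all the pieces have length one. A *step* is one such bisection, for one pair of roots. It divides an interval $[a,b]$ of length $\delta\ge2$ at $i=\lfloor(a+b)/2\rfloor$. The sum of $\delta$ over all steps is $O(\mu\log\mu)$. On the other hand, the set
$$\Phi=\{(u,j)\in F: u\in6\mathbb Z^n,\ u_1,\dots,u_n\ge6,\ |u|\le k-6\}$$
has size of order $k^n$. So for large $k$ we can assign four $\delta$-subsets $A_1,A_2,B_1,B_2$ of $\Phi$ to each step, with all assigned sets pairwise disjoint.

Put $U=T_a\cup T_b$. The step contributes the ten sets
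$$T_a\setminus A,\qquad T_b\setminus A,\qquad U\setminus(A\cup B),\qquad T_i\setminus B,\tag{3.2.1}$$
where $A\in\{A_1,A_2\}$ and $B\in\{B_1,B_2\}$. Each has $R+2-\delta\le R$ elements. Let $\mathcal S_0$ consist of $F$ and the sets contributed by all the steps. Property (1) is clear.

For (2), let $C,C'\in\mathcal S_0$ and $v\in\mathbb Z^n$, with $C\ne C'$ or $v\ne0$. We show that $|C\cup(C'+v)|\ge R+2$. Put $\|v\|=\max(|v_1|,\dots,|v_n|,|v_1+\dots+v_n|)$. The set $F\cap(F+v)$ lies in a translate of $\Omega_{k-\|v\|}$. This settles the case $C=C'=F$. If $\|v\|\ge6$ and $k$ is large, it gives $|F\cup(F+v)|\ge|F|+5\mu$, and the claim follows from (1).

So let $\|v\|\le5$. By symmetry we may assume $C\neq F$. Then $C$ is obtained from a set with at least $R+2$ elements by removing some points of $\Phi$ assigned to its step. It suffices to find these points in $C'+v$. If $v\ne0$, they are there because $\Phi-v\subset F\setminus\Phi\subset C'$. If $v=0$, they are there unless $C'$ comes from the same step.

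In that last case we take complements in $U$. Writing $P_t=U\setminus T_t$, the complements of the sets (3.2.1) are
$$P_a\cup A,\qquad P_b\cup A,\qquad A\cup B,\qquad P_i\cup B.$$
The sets $P_a,P_b,P_i$ have $\delta$ elements and miss $\Phi$, and $P_a\cap P_b=\emptyset$. So any two complements share at most $\delta$ elements. Since $|U|=R+2+\delta$, this proves (2).

For (3), each $F+u$ is tight, because it is a circuit of $K$ and is dependent in $N$. Suppose that $u$, $u+\rho$ and $u+\rho'$ lie in $\Delta_{d-k}$. We omit the translation by $u$ from the notation. The sets $T_0$ and $T_s$ are tight by (T1). Suppose that $T_a$ and $T_b$ are tight in some step. Since subsets of tight sets are tight, (T1) shows in turn that
$$U\setminus A=(T_a\setminus A)\cup(T_b\setminus A),$$
$$U\setminus B=\bigl(U\setminus(A_1\cup B)\bigr)\cup\bigl(U\setminus(A_2\cup B)\bigr),$$
$$T_i=(T_i\setminus B_1)\cup(T_i\setminus B_2)$$
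are tight. Hence all the $T_i$ are tight. Consecutive ones share $R+1$ elements, so $T_0\cup T_s$ is tight by (T2).

Now join two points of $\Delta_{d-k}$ when they differ by a root. This graph is connected. Each edge $uu'$ gives a tight set $(F+u)\cup(F+u')$ of rank $R$, and we have shown that adjacent edges give sets with the same closure in $N$. For $d>k$ these sets cover $\Omega_d$, so $\Omega_d$ is tight. For $d=k$ we have $\Omega_d=F$. ∎

### 3.3. Collapsing to rank zero

Call a sequence of matroids $K_d$ on $\Omega_d$ *compatible* if multiplication by each $x_i$ takes cycles of $K_d$ to cycles of $K_{d+1}$.

**Proposition 3.3.1.** *For each $m\ge2$ there are integers $k<c$ and a compatible sequence $K_k,\dots,K_c$, with $\Omega_k$ a cycle of $K_k$, that has the following property. If $N_k,\dots,N_c$ is a compatible sequence of lifts of these matroids and $\Omega_k$ is a cycle of $N_k$, then $N_c$ has rank zero.*

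*Proof.* Take $k,R,\mathcal S,K$ from Proposition 3.2.1. Put $\ell=2R+2$ and $c=\ell+R$. For $d<\ell$, let $K_d=K|\Omega_d$.

Write $t$ for the point $(te_1,1)$ of the first layer. With $\Theta=\{4,6,\dots,2R\}$, put
$$X=\{1,\ell\}\cup(\Theta\setminus\{4,6\}),\qquad X'=\{1,\ell\}\cup(\Theta\setminus\{8,10\}).$$
These sets have $R-1$ elements and share $R-3$. To the members of $\mathcal S$ contained in $\Omega_\ell$, add the four $R$-sets
$$X\cup\{0\},\qquad X'\cup\{0\},\qquad (X-1)\cup\{\ell\},\qquad (X'-1)\cup\{\ell\},\tag{3.3.1}$$
where $X-1$ denotes a translate. Any two of these share at most $R-2$ elements, and each member of $\mathcal S$ has at least two points outside the first layer. So the enlarged family is $R$-separated. Let $K_\ell$ be its matroid. Each set (3.3.1) contains both $0$ and $\ell$, so it lies in no $x_i\Omega_{\ell-1}$. Hence $K_{\ell-1}$ and $K_\ell$ are compatible.

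Let $z=(0,2)$ be the origin of the second layer. Obtain $K_{\ell+1}$ from $K|\Omega_{\ell+1}$ by contracting $z$ and putting it back as a loop. This matroid has rank $R-1$, and $K|\Omega_{\ell+1}$ is a lift of it. Any $R$ points of the first layer form a circuit of $K$ together with $z$, so they form a circuit of $K_{\ell+1}$. Hence $K_\ell$ and $K_{\ell+1}$ are compatible. For $d\ge\ell+2$, let $K_d$ have rank zero.

Now let $(N_d)$ be as in the statement. By Proposition 3.2.1, $N_{\ell-1}=K_{\ell-1}$. We claim that for $\ell-1\le d<c$,
$$\text{if $B$ spans $N_d$, then $x_iB$ spans $N_{d+1}$ for every $i$.}\tag{3.3.2}$$
Indeed, every $x_i\Omega_{d-1}$ spans $N_d$. This holds by Lemma 3.1.1 for $d=\ell-1$, and by induction afterwards. The closure of $x_iB$ contains $x_i\Omega_d\supset x_jx_i\Omega_{d-1}$. So it contains $x_j\Omega_d$ for every $j$, which proves the claim.

By (3.3.2), $N_\ell$ has rank at most $R$, so $N_\ell=K_\ell$. Multiplying the sets (3.3.1) by $x_0$ and $x_1$, we see that $X\cup\{0\}$ and $X\cup\{\ell+1\}$ are cycles of $N_{\ell+1}$. So $X\cup\{0,\ell+1\}$ has rank at most $R-1$ there, and the same is true of $X'\cup\{0,\ell+1\}$.

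These two sets share $R-1$ points of the first layer, which are independent in $K_{\ell+1}$ and hence in $N_{\ell+1}$. It follows that $X\cup X'$ has rank at most $R-1$ in $N_{\ell+1}$. But $X\cup X'$ has $R+1$ elements, so it spans $K_\ell$, and by (3.3.2) it spans $N_{\ell+1}$. Therefore $N_{\ell+1}=K_{\ell+1}$, and $z$ is a loop of $N_{\ell+1}$.

By compatibility, the points $(te_1,2)$ with $0\le t<R$ are loops of $N_c$. They form a basis of $K_{\ell-1}$, so they span $N_c$ by (3.3.2). ∎

## 4. Cutting out a scheme by one equation

### 4.1. Forcing widely spaced polynomials

**Proposition 4.1.1.** *Let $m\ge2$, and take $k,c$ from Proposition 3.3.1. Let $J$ be a homogeneous tropical ideal, and let $h_1,\dots,h_m\in J_D$ be nonzero. Suppose that the polynomials $x^uh_j$, for $(u,j)\in\Omega_c$, have pairwise disjoint supports. Then some tropically principal ideal $I\subset J$ over*
$$f=\Bigl(\sum_{u\in\Delta_k}x^u\Bigr)(h_1+\dots+h_m)$$
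*contains all these polynomials.*

*Proof.* For $k\le d\le c$, define
$$\psi_d:\mathbb S^{\Omega_d}\to J_{D+d},\qquad \tau\mapsto\sum_{(u,j)\in\Omega_d}\tau_{u,j}\,x^uh_j.$$
The summands have disjoint supports, as one sees by multiplying by $x_0^{c-d}$. So $\psi_d$ only repeats and rescales coordinates. It is injective, and a submodule of its domain is a tropical linear space exactly when its image is.

Define $I^+\subset J$ to be zero in degrees below $D+k$, to be $\psi_d(\operatorname{Vec}K_d)$ in degree $D+d$ for $k\le d\le c$, and to equal $J$ in higher degrees. Since $(K_d)$ is compatible, $I^+$ is a tropical ideal. It contains $f$, so it contains a tropically principal ideal $I$ over $f$.

The matroids $N_d$ of the spaces $\psi_d^{-1}(I_{D+d})$ satisfy the hypotheses of Proposition 3.3.1. So $N_c$ has rank zero, which is the assertion. ∎

The spacing $c$ depends on $m$. We therefore need generators that can be made arbitrarily sparse without increasing their number.

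### 4.2. An Artin–Rees lemma

The proof of the next lemma follows the classical construction of standard bases [Mor82].

**Lemma 4.2.1.** *Let $J\subset\mathbb S[y_1,\dots,y_r]$ be a tropical ideal. There are a finite set $\mathcal G\subset J$ and an integer $D$ with the following property. Let $t\ge0$, and let $P\subset J$ be a tropical linear space containing $y^ug$ whenever $g\in\mathcal G$ and $|u|\ge t$. Then $P$ contains every element of $J$ whose terms all have degree at least $t+D$. If $t=0$, then $P=J$.*

*Proof.* Order monomials by degree and then lexicographically. For $g\ne0$, let $\lambda(g)\in\mathbb N^r$ be its least exponent and let $\omega(g)=\deg g-|\lambda(g)|$. By Dickson's lemma, the pairs $(\lambda(g),\omega(g))\in\mathbb N^{r+1}$ with $g\in J$ have finitely many minimal elements. Choose $\mathcal G$ to realize them, and let $D$ bound the degrees of its members.

Let $E$ be the set of monomials with degree in an interval $[a,b]$. For each nonzero $g\in J|E$, some $y^ug'$ with $g'\in\mathcal G$ is supported on $E$ and has the same least exponent as $g$. If $a\ge t+D$ or $t=0$, this multiple lies in $P$.

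The nullity of a matroid on a finite ordered set is the number of elements that are the least element of some cycle. So the matroids of $P|E$ and $J|E$ have the same rank, and the two spaces are equal. ∎

**Lemma 4.2.2.** *Suppose that a tropical ideal $J\subset\mathbb S[y_1,\dots,y_r]$ has an element with nonzero constant term. Then for each $q\ge1$ it has such an element supported on $q\mathbb N^r$.*

*Proof.* Let $M=M(J)$. By hypothesis, each point of $\mathbb N^r$ lies in the closure of the points of larger degree. So every cofinite set spans $M$.

List the points of $\{0,\dots,q-1\}^r$ as $v_1=0,v_2,\dots,v_s$. Put
$$\Lambda_t=\{qu:u\in\mathbb N^r,\ |u|\ge t\},\qquad A_{j,t}=\{v_1,\dots,v_j\}+\Lambda_t.$$
We show by descending induction on $j$ that $0\in\operatorname{cl}(A_{j,t})$ for all $t$. This holds for $j=s$, and the case $j=t=1$ is the lemma.

Assume the statement for some $j\ge2$. Let $P_t$ be the projection of $J|A_{j,t}$ to the coordinates $v_j+\Lambda_0\cong\mathbb N^r$. Then $P_0$ is a tropical ideal, and $P_t\subset P_0$ is a tropical linear space containing $y^uP_0$ for $|u|\ge t$. By Lemma 4.2.1 applied to $P_0$, we have $P_t|H=P_0|H$ for $H=v_j+\Lambda_{t+D}$.

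By induction, $0\in\operatorname{cl}(A_{j-1,t}\cup H)$. Choose a minimal $X\subset H$ with $0\in\operatorname{cl}(A_{j-1,t}\cup X)$. Then $X$ is independent in $M/A_{j-1,t}$, so $P_t|X=0$. If $X$ were nonempty, some circuit inside $\{0\}\cup A_{j-1,t}\cup X$ would meet $X$, and it would project to a nonzero element of $P_0|X$. Hence $X$ is empty. ∎

### 4.3. Sparse generators

Call a polynomial *$c$-sparse* if any two of its exponents differ by more than $c$ in some coordinate.

**Lemma 4.3.1.** *Let $\Gamma=\mathbb Z^a\times\mathbb N^b$ with $a+b\ge1$, and let $J\subset\mathbb S[\Gamma]$ be a tropical ideal. Suppose that, for every $q$, some element of $J$ supported on $q\Gamma$ has nonzero constant term. Then there is an $m\ge2$ such that, for every $c$, the ideal $J$ has $m$ nonzero $c$-sparse elements that lie together in no smaller tropical ideal.*

*Proof.* Apply Lemma 4.2.1 to $J\cap\mathbb S[\mathbb N^{a+b}]$ with $t=0$. This gives a finite set $E\subset\Gamma$ such that no smaller tropical ideal contains $J|E$. We may assume that $m=|E|\ge2$.

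Given $c$, choose for each $e\in E$ in turn an element $g_e\in J$ whose support contains $e$ and lies in $e+q_e\Gamma$. Take $q_e$ larger than $c$ plus the diameter, in the sup norm, of the union of $E$ and the supports already chosen.

Let $B$ be a basis of the set $\bigcup_e(\operatorname{supp}g_e\setminus e)$ in $M(J)$. It is disjoint from $E$ and spans $E$. For $e\in E$, let $h_e\in J$ be the fundamental circuit of $e$ over $B$. Each $h_e$ is $c$-sparse.

Let $I\subset J$ be a tropical ideal containing all the $h_e$. Then $B$ spans $B\cup E$ in $M(I)$, so $I$ and $J$ agree on $B\cup E$. Hence $I=J$. ∎

### 4.4. Proof of Theorem A

*Proof of (1).* Take a nonzero element of $J^\circ$. Translate a vertex of its Newton polytope to the origin, and choose a basis of $\mathbb Z^n$ in which the polytope lies in the positive orthant. Lemma 4.2.2 then shows that $J^\circ$ satisfies the hypothesis of Lemma 4.3.1.

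Take $m$ from that lemma and $c$ from Proposition 4.1.1. Choose $m$ elements of $J^\circ$ that are $c$-sparse and lie together in no smaller tropical ideal. Multiply them by monomials of a common degree whose exponents are large and which are far from one another. The products lie in $J$ and satisfy the hypothesis of Proposition 4.1.1. For the resulting ideal $I$, all $m$ chosen elements lie in $I^\circ$. So $I^\circ=J^\circ$. ∎

*Proof of (2).* Each $J_{\{i\}}$ has an element with nonzero constant term. By Lemma 4.2.2, it has such elements $g_i$ that are as sparse as we like, and Lemma 4.3.1 applies to each $J_{\{i,l\}}$ with $i\ne l$. Let $m$ be $n+1$ plus the sum, over all pairs $\{i,l\}$, of the numbers given by that lemma. Take $c$ from Proposition 4.1.1. Choose the $g_i$ and the generators of all the $J_{\{i,l\}}$ to be $c$-sparse, and number these $m$ polynomials from $1$ to $m$.

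For a large integer $D$, replace $g_i$ by $x_i^Dg_i$. If the $j$th polynomial $h$ is a generator of $J_{\{i,l\}}$ with $i<l$, replace it by
$$x_i^{a}x_l^{D-a}h,\qquad a=\lfloor jD/(m+1)\rfloor.$$
For large $D$ these polynomials lie in $J_D$ and their supports are far apart. So Proposition 4.1.1 gives a tropically principal ideal $I\subset J$ such that $g_i\in I_{\{i\}}$ and $I_{\{i,l\}}=J_{\{i,l\}}$ for all $i\ne l$.

Fix $i$. For each $l\ne i$, every element of $J_{\{i\}}$ is carried into $I_{\{i\}}$ by some power of $x_l/x_i$. By Lemma 4.2.1, $I_{\{i\}}$ and $J_{\{i\}}$ agree on the set $H$ of all monomials of sufficiently large degree. Since $g_i\in I_{\{i\}}$, the set $H$ spans $M(I_{\{i\}})$. So any finite set $E$ is spanned in that matroid by a finite set $H'\subset H$. As $H'$ is tight, so is $E\cup H'$. Hence $I_{\{i\}}=J_{\{i\}}$.

Thus, for every $i$, each element of $J$ is carried into $I$ by some power of $x_i$. Lemma 4.2.1, applied to $J$ itself, now gives $I_d=J_d$ for all large $d$. ∎

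A scheme through a coordinate point need not have sparse equations near that point, so our method does not cover such schemes in part (2).

**Question 4.4.1.** Does Theorem A(2) hold without the hypothesis on coordinate points?

## 5. Principal ideals in the Laurent semiring

From now on $\mathbb S=\mathbb T$. The ideal $I^+$ of Proposition 4.1.1 changes from one degree to the next, which a Laurent ideal cannot do. We replace it by a periodic construction.

### 5.1. Two operations on tropical linear spaces

The following are valuated forms of the free coextension and the series connection of matroids.

**Lemma 5.1.1.** *To each tropical linear space $L\subset\mathbb T^E$ one can attach a tropical linear space $\widehat L\subset L\times\mathbb T$, compatibly with relabelling of $E$, with the following property. If $h$ is a circuit of $L$ with largest coefficient $1$, then the pairs $(g,\tau)\in\widehat L$ with $\operatorname{supp}g\subset\operatorname{supp}h$ are the multiples of $(h,1)$.*

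*Proof.* Let $E$ be finite, and let $p$ be the valuated matroid of $L$, of rank $r$. Extend $p$ by a loop $*$, and for $(r+1)$-subsets $B$ of $E\cup*$ put
$$\widehat p_B=\sum_{b\in B}p_{B\setminus b}.$$
This is the stable sum of $p$ with the all-ones vector, so it is a valuated matroid [FGG25, §2.4]. Let $\widehat L$ be its set of vectors. We have $\widehat p/*=p$, so $\widehat L\subset L\times\mathbb T$.

The construction commutes with restriction to a subset $E'$. Indeed, let $E'$ have rank $r'$, and let $Q$ be a basis of $M(L)/E'$. Both $p$ and $\widehat p$ are restricted by adjoining $Q$ to the index. For an $(r'+1)$-subset $B$ of $E'\cup*$, the terms of $\widehat p_{B\cup Q}$ with $b\in Q$ are zero, because $B$ is dependent for $p$. The remaining terms give the construction for $E'$. For infinite $E$ we can therefore take the union over finite subsets.

Finally, on $E=\operatorname{supp}h$ we have $p_{E\setminus e}=h_e$. So $\widehat p_{(E\setminus e)\cup*}=h_e$ and $\widehat p_E=1$, and the only circuit of $\widehat p$ up to scaling is $(h,1)$. ∎

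**Lemma 5.1.2.** *If $L_1\subset\mathbb T^{E_1}\times\mathbb T$ and $L_2\subset\mathbb T\times\mathbb T^{E_2}$ are tropical linear spaces, then so is*
$$\{(v_1,\tau,v_2):(v_1,\tau)\in L_1,\ (\tau,v_2)\in L_2\}.$$

*Proof.* Take two elements $(v_1,\tau,v_2)$ and $(v'_1,\tau',v'_2)$. To eliminate the middle coordinate, eliminate it in $L_1$ and $L_2$ separately.

To eliminate a coordinate in $E_1$, first do so in $L_1$, obtaining $(u_1,\tau'')$. If $\tau''=\tau+\tau'$, complete this with $v_2+v'_2$. Otherwise $\tau=\tau'>\tau''$. Eliminate the middle coordinate in $L_2$ to obtain $(0,u_2)$, and complete with $u_2+(\tau''/\tau)v_2$. The case of $E_2$ is symmetric. ∎

### 5.2. Proof of Theorem B

Rescale the variables so that $(1,\dots,1)\in V(J)$. Choose circuits $h_1,\dots,h_m$ of $J$ that cut out $V(J)$, each with largest coefficient $1$. Allowing repetitions, we may assume that $m\ge2$. Take $k,F,R,\mathcal S_0,K$ from Proposition 3.2.1, with $k$ large.

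*Step 1: a periodic form of $K$.* Put
$$a_j=10R\cdot4^je_1,\qquad q=10R\cdot4^{m+2},\qquad G=(\mathbb Z/q)^n,$$
and define $\iota:\Omega\to G$ by $\iota(u,j)=u+a_j$. The vectors $a_j-a_l$ with $j\ne l$, together with $0$, are at mutual distance at least $10R$ in $G$. Let $\mathcal S_G$ be the family of all translates of the sets $\iota(C)$ with $C\in\mathcal S_0$.

Suppose that $\iota(C)$ meets $\iota(C')+\gamma$. Then $\gamma=v+a_j-a_l$, where each coordinate of $v$ has absolute value at most $k+2$. If $j=l$, the intersection is the image of $C\cap(C'+v)$, and Proposition 3.2.1(2) applies. If $j\ne l$, the intersection lies in the image of one layer of $C$. The union then has at least
$$(2m-1)|\Delta_k|-O(k^{n-1})\ge R+2$$
elements. So $\mathcal S_G$ is $R$-separated.

Its matroid $K_G$ is $G$-invariant. The same two cases show that a member of $\mathcal S_G$ inside $\iota(\Omega_R)$ comes from a member of $\mathcal S$. So $\iota$ identifies $K|\Omega_R$ with a restriction of $K_G$.

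*Step 2: an upper bound.* For $h=\sum h_ux^u$, put $h^{[q]}=\sum h_u^qx^{qu}$. The polynomials $h$ and $h^{[q]}$ tropically vanish at the same points. For $\gamma\in G$ with representative $v\in\mathbb Z^n$, let
$$L_\gamma=\{x^vh^{[q]}:h\in J\}.$$
This is a tropical linear space on the coset $\gamma$, and it does not depend on $v$. Define
$$I^+=\Bigl\{\sum_{\gamma\in G}g_\gamma:\ \text{some $\tau\in\operatorname{Vec}(K_G)$ has $(g_\gamma,\tau_\gamma)\in\widehat{L_\gamma}$ for all $\gamma$}\Bigr\}.$$
Applying Lemma 5.1.2 once for each $\gamma$ and then projecting, we see that $I^+$ is a tropical linear space. It is invariant under translation, so it is a tropical ideal. All its elements tropically vanish on $V(J)$.

*Step 3: rigidity.* For $\tau\in\mathbb T^{\Omega_R}$, put
$$\psi(\tau)=\sum_{(u,j)\in\Omega_R}\tau_{u,j}\,x^{u+a_j}h_j^{[q]}.$$
The polynomials $x^{u+a_j}h_j^{[q]}$ are circuits of distinct spaces $L_\gamma$. By Lemma 5.1.1, the restriction of $I^+$ to the union of their supports is $\psi(\operatorname{Vec}(K|\Omega_R))$.

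Let $f$ be the image under $\psi$ of the indicator vector of $F$, and let $I\subset I^+$ be minimal among the Laurent tropical ideals containing $f$. Then $V(I)\supset V(J)$. The matroid of $\psi^{-1}(I)$ is a lift of $K|\Omega_R$ in which the translates of $F$ are cycles. By Proposition 3.2.1(3), we have $\psi^{-1}(I)=\operatorname{Vec}(K|\Omega_R)$.

Any $R+1$ points of one layer form a circuit of $K$. Therefore
$$(1+x_i+\dots+x_i^R)\,h_j^{[q]}\in I\qquad\text{for all $i$ and $j$.}$$
Let $w\notin V(J)$. Then $w_i\ne1$ for some $i$, and some $h_j$ has a unique largest term at $w$. The corresponding product also has a unique largest term at $w$, so $w\notin V(I)$. ∎

## 6. Generic polynomials

For Theorem C the polynomial is given, so we cannot prescribe its circuits. We truncate its Macaulay matroid and then insert two circuits that force a third.

### 6.1. Nine points in a triangle

Let $\alpha,\beta,\gamma\in\mathbb Z^n$ be non-collinear. A *triangle of size $s$* is a translate of
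$$\{a\alpha+b\beta+c\gamma:a,b,c\in\mathbb N,\ a+b+c=s\}.$$
We use the following result of Ardila and Billey [AB07, Theorems 4.1 and 6.3]; see also [FGG25, §4.6].

**(AB)** If a finite set $B$ meets every triangle of size $s$ in at most $s+1$ points, for all $s$, then every finite $U\subset\mathbb Z^n$ has an injection $\varphi:U\to\mathbb Z^n\setminus B$ with $\varphi(u)\in u+\{\alpha,\beta,\gamma\}$.

The result is stated there for subsets of one triangle. We apply it to a large triangle in each coset of the lattice generated by $\beta-\alpha$ and $\gamma-\alpha$.

Write $abc$ for $a\alpha+b\beta+c\gamma$, and let
$$Y=\{016,\ 160,\ 601,\ \ 043,\ 430,\ 304,\ \ 124,\ 241,\ 412\}.$$
This set lies in a triangle of size $7$. Let $W_1,W_2,W_3$ be its subtriangles of size $6$ given by $a\ge1$, $b\ge1$ and $c\ge1$. Put $C_i=Y\cap W_i$. Each $C_i$ has seven points, and $C_1\cup C_2=Y$.

**Lemma 6.1.1.** *For $1\le s\le5$, a triangle of size $s$ contains at most $s$ points of $Y$. Moreover, $|C_i\cap(C_j+v)|\le5$ unless $i=j$ and $v=0$.*

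*Proof.* It suffices to consider the triangles $\{a\ge a',\ b\ge b',\ c\ge c'\}$ with nonnegative thresholds summing to $7-s$. The set $Y$ is invariant under cyclic permutation of $a,b,c$. Up to this symmetry, the thresholds and the numbers of points are as follows.

| $s$ | threshold $a'b'c'$ : number of points of $Y$ |
|---|---|
| 5 | 200 : 5,  110 : 5 |
| 4 | 300 : 4,  210 : 3,  201 : 4,  111 : 3 |
| 3 | 400 : 3,  310 : 2,  301 : 3,  220 : 2,  211 : 2 |
| 2 | 500 : 1,  410 : 2,  401 : 2,  320 : 1,  302 : 2,  311 : 1,  221 : 1 |

For each of the three pairs counted in the last row, the threshold is the coordinatewise minimum of the pair. So no triangle of size $1$ contains two points of $Y$.

It follows that $W_i$ is the only triangle of size $6$ containing six points of $C_i$. So if $C_i$ and $C_j+v$ share six points, then $W_i=W_j+v$. But $C_1-\alpha$, $C_2-\beta$ and $C_3-\gamma$ are pairwise disjoint, by the case $s=1$. ∎

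### 6.2. Proof of Theorem C

We first record how to recognize that an ideal is not numerically principal.

**Lemma 6.2.1.** *If $I$ is tropically principal over $f$ and is numerically principal, then $V(I)=V(f)$.*

*Proof.* By minimality, $I$ is zero in degrees below $\deg f$. So $M(I_d)$ has nullity $|\Delta_{d-\deg f}|$.

Suppose that $w\in V(f)\setminus V(I)$. For some $d$, the space $\operatorname{in}_w(I)_d$ contains a monomial $z$. It also contains all the monomial multiples of $\operatorname{in}_w(f)$ of degree $d$, and each of these has at least two terms. Order the monomials lexicographically. List $z$ first. Next list, in decreasing order, the multiples whose largest monomial is at most $z$. Then list the other multiples in increasing order.

Each polynomial in the list has a monomial that occurs in no earlier one. So the nullity exceeds $|\Delta_{d-\deg f}|$, which is a contradiction. ∎

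*Proof of Theorem C.* Dehomogenize $f$. After rescaling $f$ and the variables, we may assume that its coefficients at $\alpha,\beta,\gamma$ are $1$ and that all its other coefficients are smaller.

*Step 1: truncation.* For a finite set $U\subset\mathbb Z^n$ and a $7$-set $B\subset\mathbb Z^n$, put
$$p^U_B=\max_{\varphi:U\hookrightarrow\mathbb Z^n\setminus B}\ \prod_{u\in U}f_{\varphi(u)-u},\qquad p_B=\inf_Up^U_B.$$
On a large finite ground set, $p^U$ is dual to the stable sum of the vectors $x^uf$, for $u\in U$, with the appropriate number of copies of the all-ones vector [FGG25, §§2.4–2.5]. So $p^U$ satisfies the Plücker relations, and each such $x^uf$ satisfies (2.1.1) for $p^U$.

The numbers $p^U_B\le1$ decrease as $U$ grows, and both conditions pass to the limit. By (AB) and Lemma 6.1.1,
$$p_B=1\quad\text{whenever $B$ shares at least six points with a translate of some }C_i.\tag{6.2.1}$$
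So $p$ is a translation-invariant valuated matroid of rank $7$, and $f$ is one of its vectors.

*Step 2: two new circuits.* Call the translates of $C_1$ and $C_2$ *marked*. Let $p'_B=0$ if $B$ is marked, and let $p'_B=p_B$ otherwise. By Lemma 6.1.1 and (6.2.1), $p'$ takes the value $1$ on $C_3$ and on every set obtained from a marked set by one exchange.

The support of $p'$ satisfies the basis exchange axiom. Indeed, suppose that an exchange from $B$ towards $B'$ in the support of $p$ produces a marked set $C$. We may then bring in an element of $B'\setminus C$ instead.

The three-term Plücker relations also hold for $p'$: if one term involves a marked set, then the other two terms equal $1$. A function with matroid support that satisfies these relations is a valuated matroid [Mur00, Theorem 5.2.25]. As $p'$ is translation-invariant, its vectors form a Laurent tropical ideal $J$.

We check that $f\in J$. The sum (2.1.1) has changed only when $S$ lies in a marked set $C$, and then it equals $\sum_{e\notin C}f_e$. This tropically vanishes, because $C$ contains at most one of $\alpha,\beta,\gamma$.

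*Step 3: the forced relation.* Let $I$ be a tropically principal ideal over $f$ with $I^\circ\subset J$. Let $N$ be the matroid of initial forms of $I^\circ$ at $(1,\dots,1)$. Let $M$ be the initial matroid of $p'$, whose bases are the sets $B$ with $p'_B=1$. By (2.1.1), $N$ is a lift of $M$.

Every triangle of size $1$ is a cycle of $N$. So $W_1$ and $W_2$ are each spanned in $N$ by the seven points on one side. They have rank $7$ in $M$, so they are tight. Hence $C_1$ and $C_2$ are circuits of $N$, and their union $Y$ has rank at most $7$ in $N$.

The set $C_3$ is independent in $M$, and hence in $N$, so it spans $Y$ in $N$. Thus some $g\in I^\circ$ has an initial form that contains the point $160$ and is supported on $C_3\cup\{160\}$. The point $160$ is the only point of this set with $c=0$.

Choose $v\in\mathbb R^n$ with $v\cdot\alpha=v\cdot\beta>v\cdot\gamma$. For small $\epsilon>0$, at the point $\exp(\epsilon v)$, the polynomial $f$ has two largest terms and $g$ has only one. So $V(I)\ne V(f)$, and $I$ is not numerically principal by Lemma 6.2.1.

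Finally, suppose that $f$ is generic. Then $V(f)$ is dual to a triangulation of a polytope of dimension at least two. It is connected through codimension one, and exactly three facets meet along each ridge. So $V(f)$ has no proper subset that supports a balanced complex of the same dimension. The top-dimensional part of $V(I)$ is balanced and $V(I)\subsetneq V(f)$, so $\dim V(I)\le n-2$. ∎

**Question 6.2.2.** Does the conjecture of [FGG25] fail for every $f$ whose Newton polytope has dimension at least two?

## References

[AB07] F. Ardila and S. Billey, *Flag arrangements and triangulations of products of simplices*, Adv. Math. **214** (2007), 495–524.

[AR22] N. Anderson and F. Rincón, *Paving tropical ideals*, J. Algebraic Combin. **56** (2022), 101–116.

[BKS+23] K. Bérczi, T. Király, T. Schwarcz, Y. Yamaguchi and Y. Yokoi, *Hypergraph characterization of split matroids*, J. Combin. Theory Ser. A **194** (2023); arXiv:2202.04371.

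[FGG25] A. Fink, J. Giansiracusa and N. Giansiracusa, with an appendix by J. Mundinger, *Projective hypersurfaces in tropical scheme theory I: the Macaulay ideal*, Res. Math. Sci. **12** (2025), 30. Numbering follows arXiv:2405.16338.

[GG16] J. Giansiracusa and N. Giansiracusa, *Equations of tropical varieties*, Duke Math. J. **165** (2016), 3379–3433.

[JS17] M. Joswig and B. Schröter, *Matroids from hypersimplex splits*, J. Combin. Theory Ser. A **151** (2017), 254–284.

[Mor82] F. Mora, *An algorithm to compute the equations of tangent cones*, EUROCAM '82, Lecture Notes in Comput. Sci. **144**, Springer, 1982, 158–165.

[MR18] D. Maclagan and F. Rincón, *Tropical ideals*, Compos. Math. **154** (2018), 640–670.

[MR22] D. Maclagan and F. Rincón, *Varieties of tropical ideals are balanced*, Adv. Math. **410** (2022), 108713.

[MT01] K. Murota and A. Tamura, *On circuit valuation of matroids*, Adv. in Appl. Math. **26** (2001), 192–225.

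[Mur00] K. Murota, *Matrices and Matroids for Systems Analysis*, Springer, 2000.

[Oxl11] J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.

[Sil22] R. Silversmith, *The matroid stratification of the Hilbert scheme of points on $\mathbb P^1$*, Manuscripta Math. **167** (2022), 173–195.

[Wan24] J. Wang, *Lorentzian polynomials and the incidence geometry of tropical linear spaces*, arXiv:2412.12059.
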